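\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\rr}{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Limit laws for continuous time random walks]{\bf Limit laws and domains of attraction for continuous time random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous time random walk with power law waiting times and suitable jumps converges to a time-fractional diffusion. This paper proves the converse. Suppose that the jumps are independent of the waiting times, and that the particle position has a full limit law under some centering and some matrix normalization. Then the limit is either operator stable, or a shift of a strictly operator stable process evaluated at an independent Mittag-Leffler time. In the second case, the waiting times must have a regularly varying tail, and the jumps must lie in a strict domain of attraction. Nothing is assumed about moments, tails, or the norming functions. For coupled walks, a converse is proved when one normalization serves all times, and an example shows that this hypothesis cannot be dropped.
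\end{abstract}

\maketitle

\section{Introduction}

The continuous time random walk (CTRW) of Montroll and Weiss \cite{MW} is the standard particle model for anomalous diffusion. A particle makes jumps $Y_n\in\rd$ after waiting times $J_n\in(0,\infty)$, where the pairs $(Y_n,J_n)$ are IID copies of $(Y,J)$. With $S(n)=Y_1+\cdots+Y_n$ and $T(n)=J_1+\cdots+J_n$, its position at time $t$ is
\[
X(t)=S(N(t)),\qquad N(t)=\max\{n\ge0:T(n)\le t\}.
\]
The walk is \emph{uncoupled} if $Y$ and $J$ are independent.

Let $D$ be a subordinator with $\E e^{-sD(x)}=e^{-xs^\beta}$, where $0<\beta<1$, and let
\begin{equation}\label{Edef}
E(t)=\inf\{x>0:D(x)>t\}.
\end{equation}
The variable $\xi_\beta=E(1)$ has the Mittag-Leffler transform
\[
\E e^{-z\xi_\beta}=\sum_{m\ge0}\frac{(-z)^m}{\Gamma(1+\beta m)}.
\]
We let $\xi_0$ be a standard exponential variable. Meerschaert, Nane and Vellaisamy \cite{MNV} proved that a Poisson process run on the clock $E(t)$ is the fractional Poisson process. An uncoupled CTRW driven by that renewal process is therefore exactly of the form $A(E(t))$, with $A$ a L\'evy process independent of $E$. By \cite{BM}, its laws $p(t)$ solve
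\begin{equation}\label{FDE}
\partial_t^\beta p=L_A^*\,p,
\end{equation}
where $\partial_t^\beta$ is the Caputo derivative and $L_A$ is the generator of $A$.

For other waiting times the connection is asymptotic. Suppose that
\begin{equation}\label{DOA}
\P(J>t)\ \text{varies regularly with index $-\beta$},\qquad C_nS(n)\Rightarrow A(1)
\end{equation}
for some invertible matrices $C_n$. Meerschaert and Scheffler \cite{MS04,MS08} showed that the rescaled uncoupled CTRW then converges to $A(E(t))$. This is the usual justification for fractional models, but it assumes power laws from the start. One would like to know whether a CTRW can have any other limit, and whether irregular jumps can compensate for irregular waiting times. The problem is thus to describe all cases in which
\begin{equation}\label{hyp}
B(t)X(t)-b(t)\Rightarrow Z\qquad\text{as $t\to\infty$},
\end{equation}
where $B(t)$ are invertible matrices, $b(t)$ are vectors, and $Z$ is \emph{full}, that is, not carried by an affine hyperplane.

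Several special cases are classical. For constant $J$, the limits are the stable laws when $d=1$, and the operator stable laws of Sharpe \cite{Sharpe} in general. For constant $Y$, the problem belongs to the theory of Feller \cite{Feller49}, Darling and Kac \cite{DK} and Bingham \cite{Bingham}. Kesten \cite{Kesten} obtained limit laws and converse results for real occupation functionals of Markov and semi-Markov chains. The coupled case $Y=J$ is the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT}. Scaling limits of trapped nearest neighbor walks are classified in \cite{BCCR,CW}, assuming convergence of the whole process. For general random sums, converse theorems are obstructed by the fact that a mixture need not determine its ingredients; see Gnedenko and Korolev \cite{GK}.

In this paper, we find all limits in \eqref{hyp} for uncoupled walks (Theorem \ref{main}). They are the operator stable laws, and the shifts of $A(\xi_\beta)$ with $0\le\beta<1$ and $A$ strictly operator stable. For the second family, condition \eqref{DOA} is necessary as well as sufficient (Theorem \ref{doa}). When $0<\beta<1$, convergence of the single variable $X(t)$ therefore forces convergence of the whole path to a process governed by \eqref{FDE}. For coupled walks we prove a converse to the limit theorem of Becker-Kern, Meerschaert and Scheffler \cite{BMS} (Theorem \ref{coupled}). We also construct a coupled walk that satisfies \eqref{hyp} without any regular variation of its waiting times (Theorem \ref{counter}).

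The main difficulty is that \eqref{hyp} gives no relation between $B(t)$ and $B(2t)$. Along subsequences it yields only a general L\'evy process and a general inverse subordinator, as in \cite[Sections 4 and 5]{MNV}, such that the laws of $A(E(t))$ are affine images of one another. We show that this property alone forces both processes to be self-similar.

\section{Inverse subordinators and random sums}

We first fix terminology; see \cite{MS01} for background. The characteristic function $\hat Z$ of a full law satisfies $|\hat Z|<1$ on a punctured neighborhood of $0$. Two laws have the same \emph{type} if one is an invertible affine image of the other. The convergence of types theorem \cite{Billingsley} says the following. If $V_j\Rightarrow V$ and $H_jV_j+h_j\Rightarrow V'$, with both limits full, then $(H_j,h_j)$ is bounded, and every limit point $(H,h)$ has $H$ invertible and $V'\eqd HV+h$. A full law is \emph{operator stable} if all its convolution powers have the same type. These laws are infinitely divisible, and they are exactly the full limits of affinely normalized IID sums \cite{Sharpe}.

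The \emph{symbol} $\Psi$ of a L\'evy process is defined by $\E e^{ik\cdot A(x)}=e^{-x\Psi(k)}$. Call $A$ \emph{proper} if it is not confined to a linear subspace other than $\rd$. Random times substituted into $A$ are independent of $A$ until Section \ref{sec5}. If $\xi>0$ is nondegenerate, then $A(\xi)$ is full if and only if $A$ is proper. Call $A$ \emph{strictly operator stable} if it is proper and, for each $x>0$, $A(x)\eqd Q_xA(1)$ for an invertible matrix $Q_x$.

If $A$ is proper and $C_nS(n)\Rightarrow A(1)$ for some random walk and invertible $C_n$, then $A$ is strictly operator stable. Indeed, $C_nS([nx])\Rightarrow A(x)$. The matrices $C_nC_{[nx]}^{-1}$ are bounded, since otherwise a limit of their normalizations would annihilate $A(1)$. Any limit point serves as $Q_x$.

Let $\cB$ be the set of Laplace exponents
\[
\psi(s)=\gamma s+\int_{(0,\infty]}(1-e^{-sy})\,\nu(dy),\qquad s>0,
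\]
with $\gamma\ge0$ and $\psi(1)=1$. Jumps to infinity are allowed. These functions are the mixtures of $(1-e^{-sy})/(1-e^{-y})$ over $y\in[0,\infty]$, so $\cB$ is compact and metrizable under pointwise convergence. Write $\iota(s)=s$ for the pure drift.

Given $\psi\in\cB$, let $D$ be its subordinator, define $E(t)$ by \eqref{Edef}, and put
\[
U(t)=\E E(t)=\int_0^\infty\P(D(x)\le t)\,dx,\qquad G_t(z)=\E e^{-zE(t)}.
\]
Call $t>0$ \emph{regular} if $U$ is continuous at $t$ and $\nu\{t\}=0$. This excludes only countably many points. If $\psi$ is unbounded, then $U$ is continuous and $U(0+)=0$. If $\gamma=0$, then $\P(D(x)\le t)>0$ for all $x,t>0$, so $E(t)$ is unbounded \cite{Bertoin,Sato}. For $\psi\equiv1$ we have $E(t)\eqd\xi_0$.

The waiting times define a continuous curve $\psi_c$ in $\cB$ through
\begin{equation}\label{curve}
\omega(s)=1-\E e^{-sJ},\qquad n(c)=\frac1{\omega(1/c)},\qquad \psi_c(s)=n(c)\,\omega(s/c).
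\end{equation}
Let $\cL$ be its set of limit points as $c\to\infty$. This set is nonempty, compact, connected, and invariant under the maps
\[
\psi\mapsto\psi^{(r)},\qquad \psi^{(r)}(s)=\psi(s/r)/\psi(1/r),\qquad r>0.
\]
It is a single point exactly when $\omega$ varies regularly at $0$, and then $\cL=\{s^\beta\}$ with $0\le\beta\le1$. For $\beta<1$ this is equivalent to the tail condition in \eqref{DOA}. For $\beta=1$ it is equivalent to slow variation of $\int_0^t\P(J>u)\,du$ \cite[Corollary 8.1.7]{BGT}.

\begin{lemma}\label{clock}
Let $\psi\in\cB$ and $t>0$.
\begin{enumerate}
\item[(a)] $E(t)>0$ almost surely, $\E E(t)^m\le m!\,U(t)^m$, and
\[\int_0^\infty se^{-su}\,\E E(u)^m\,du=m!\,\psi(s)^{-m}.\]
\item[(b)] If $\psi\ne\iota$, there are $\kappa>0$ and an integer $m$ with $\P(E(t)\le x)\ge\kappa x^m$ for small $x$. In particular, $E(t)$ is nondegenerate.
\item[(c)] If $t$ is regular, then $zG_t(z)\to\nu(t,\infty]$ as $z\to\infty$ in any sector $|\arg z|\le\theta<\pi/2$.
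\item[(d)] Let $t$ be regular. If $\psi_j\to\psi$ in $\cB$, the corresponding inverses satisfy $E_j(t)\Rightarrow E(t)$. If $c_j\to\infty$ and $\psi_{c_j}\to\psi$, then $N(c_jt)/n(c_j)\Rightarrow E(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Positivity follows from right-continuity of $D$. Since $E(t)$ is the time $D$ spends in $[0,t]$, the Markov property gives $\E E(t)^m=m!\,U^{*m}(t)\le m!\,U(t)^m$. The measure $dU$ has Laplace transform $1/\psi$.

(b) Choose $\delta>0$ with $\nu(\delta,\infty]>0$, and $m>t/\delta$. Then $E(t)\le x$ whenever $D$ makes $m$ jumps larger than $\delta$ by time $x$.

(c) As $x\to0$, we have $\P(D(x)>t)/x\to\nu(t,\infty]$ \cite[Corollary 8.9]{Sato}. The same limit holds for $\P(E(t)\le x)/x$. Now use $G_t(z)=z\int_0^\infty e^{-zx}\P(E(t)\le x)\,dx$.

(d) Laplace transforms show that $T(\lceil n(c_j)x\rceil)/c_j\Rightarrow D(x)$ on $[0,\infty]$. Regularity gives $\P(D(x)=t)=0$ for almost every $x$. Hence $\P(N(c_jt)\ge n(c_j)x)\to\P(D(x)\le t)=\P(E(t)>x)$ for almost every $x$. The proof for $E_j(t)$ is the same.
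\end{proof}

The next lemma is a compactness argument of a kind familiar in random summation \cite{GK}.

\begin{lemma}\label{sums}
For each $j$, let $S_j$ be a random walk in $\rd$ and $N_j$ an independent nonnegative integer variable. Suppose that $N_j/n_j\Rightarrow\xi>0$ for integers $n_j\to\infty$, and that $S_j(N_j)-b_j$ is tight. Along a subsequence, there are vectors $m_j$ and a L\'evy process $A$ with symbol $\Psi$ such that $S_j(n_j)-m_j\Rightarrow A(1)$, the sequence $m_jN_j/n_j-b_j$ is tight, and
\begin{equation}\label{transfer}
\E e^{ik\cdot S_j(N_j')}=\E\exp\{(ik\cdot m_j-\Psi(k))N_j'/n_j\}+o(1)
\end{equation}
whenever $N_j'$ is independent of $S_j$ and $N_j'/n_j$ is tight. If $\xi$ is nondegenerate, one can arrange that $m_j=0$ and that $b_j$ converges.
\end{lemma}

\begin{proof}
Let $f_j$ be the characteristic function of one step. Choose $\theta>0$ with $\P(N_j\ge\theta n_j)\ge1/2$ for large $j$. Then
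\[
|\E e^{ik\cdot S_j(N_j)}|\le\tfrac12+\tfrac12|f_j(k)|^{\theta n_j}.
\]
By tightness, the functions $|f_j|^{2n_j}$ are equicontinuous at $0$. So the symmetrizations of $S_j(n_j)$ are tight, and hence so is $S_j(n_j)-m_j$, where $m_j$ is a vector of medians. Pass to a convergent subsequence. By the theory of IID triangular arrays \cite[XVII.1]{Feller}, the limit is infinitely divisible and
\[
n_j\big(1-f_j(k)e^{-ik\cdot m_j/n_j}\big)\to\Psi(k).
\]
This gives \eqref{transfer}, and also $S_j(N_j)-m_jN_j/n_j\Rightarrow A(\xi)$. Subtracting shows that $m_jN_j/n_j-b_j$ is tight. If $\xi$ is nondegenerate, this forces $m_j$ and $b_j$ to be bounded. Take a subsequence on which both converge, and absorb $\lim m_j$ into the drift of $A$.
\end{proof}

When the clock is asymptotically deterministic, its small fluctuations may still be visible in \eqref{hyp}. They are controlled by the following additivity property.

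\begin{lemma}\label{add}
Suppose that $J$ is nondegenerate and $N(c_j)/n_j\to1$ in probability, where $n_j\to\infty$. Put $\tau(c)=N(c)+1$. Fix an integer $q\ge1$, and let $\sigma_j$ be a sum of $q$ independent copies of $\tau(c_j)$. Then
\[
\sup_m|\P(\tau(qc_j)\le m)-\P(\sigma_j\le m)|\to0.
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon_j\to0$ with $\varepsilon_jn_j\ge1$ and $\P(|\tau(c_j)-n_j|>\varepsilon_jn_j)\to0$. Put $p_j=1/(n_j\sqrt{\varepsilon_j})$, so $p_j\to0$, and choose $y_j$ with $\P(J>y_j)\le p_j\le\P(J\ge y_j)$. A union bound gives
\begin{equation}\label{straddle}
\P(J_{\tau(c_j)}>y_j)\le o(1)+3\varepsilon_jn_jp_j\to0.
\end{equation}

Take $0<u<v$ with $\P(J\le u)>0$ and $\P(J>v)>0$, and put $\delta=(1-u/v)/2$. For large $j$ we have $y_j>v$, so every interval of length $\delta y_j$ misses $(0,u]$ or $[y_j,\infty)$. Thus $1-\mathcal Q(J,\delta y_j)\ge p_j$ for large $j$, where $\mathcal Q$ is the concentration function. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov} states that
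\[
\mathcal Q(T(m),h)\le C(h/h')\big[m(1-\mathcal Q(J,h'))\big]^{-1/2},\qquad 0<h'\le h.
\]
Hence $\mathcal Q(T(m),qy_j)=O(\varepsilon_j^{1/4})$, uniformly in $m\ge n_j/2$.

Realize $\sigma_j$ by restarting $T$ each time it has advanced by more than $c_j$, and stopping after $q$ such advances. Then $\tau(qc_j)\le\sigma_j$. By \eqref{straddle}, $T(\sigma_j)\le qc_j+qy_j$ with probability tending to one. On that event, $\tau(qc_j)\le m<\sigma_j$ implies $T(m)\in(qc_j,qc_j+qy_j]$. This proves the claim for $m\ge n_j/2$. For smaller $m$, both probabilities are at most $\P(\tau(c_j)<n_j/2)\to0$.
\end{proof}

\section{Uniqueness for time-changed L\'evy processes}

This section shows how to recover the clock, the outer process, and the origin from the law of $A(\xi)+a$. Let $\Theta$ be a continuous complex function defined near $0\in\rd$. Call $\Theta$ \emph{homogeneous} if it has an isolated zero at $0$ and
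\begin{equation}\label{hom}
\Theta(Mk)=\mu\Theta(k)
\end{equation}
for all small $k$, where $M$ is an invertible matrix and $\mu>1$. The symbol of a strictly operator stable process is homogeneous, and so is the real part of the symbol of an operator stable law. In both cases \eqref{hom} holds for all $k$, with $\mu=2$.

We use two results on analytic germs \cite[Sections 8 and 10]{Milnor}. By Koenigs' theorem, a germ with a fixed point of multiplier $\mu>1$ is analytically conjugate to $z\mapsto\mu z$. By the Leau--Fatou theorem, if $\sigma(z)=z+O(z^2)$ is not the identity, then every point near $0$ tends to $0$ under iteration of $\sigma$ or of $\sigma^{-1}$.

\begin{lemma}\label{rigid}
{\rm(a)} If $\Theta$ is homogeneous, then $M^{-n}\to0$. The germ of $\Theta$ extends uniquely to a continuous solution of \eqref{hom} on $\rd$, which vanishes only at $0$. For some $C,\varepsilon>0$ the extension satisfies
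\begin{gather*}
|\Theta(k)|\le C|k|^\varepsilon\ \ (|k|\le1),\qquad |\Theta(k)|\ge C^{-1}|k|^\varepsilon\ \ (|k|\ge1),\\
|\Theta(\lambda k)|\le C|\Theta(k)|\ \ (k\in\rd,\ -1\le\lambda\le1).
\end{gather*}

{\rm(b)} Let $\Theta_1,\Theta_2$ be homogeneous, with $\Theta_2=\sigma\circ\Theta_1$ near $0$ for an analytic germ $\sigma(z)=z+O(z^2)$. Then $\sigma$ is the identity, and the extensions satisfy $\Theta_2=\Theta_1\circ Q$ for an invertible matrix $Q$.
\end{lemma}

\begin{proof}
(a) If $M$ had an eigenvalue of modulus at most one, some nonzero orbit $M^nk$, $n\ge0$, would stay arbitrarily close to $0$. This is impossible, since $|\Theta(M^nk)|=\mu^n|\Theta(k)|\to\infty$. So $M^{-n}\to0$ geometrically, and the extension is $\lim_n\mu^n\Theta(M^{-n}k)$. There is a compact set $K\not\ni0$ such that every $k\ne0$ equals $M^nk_0$ for some $k_0\in K$ and $n\in\mathbb Z$. The three bounds follow, because $|\Theta|$ is bounded above and away from zero on $K$.

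(b) Let $M_i,\mu_i$ belong to $\Theta_i$. Choose integers $m_j,n_j\to\infty$ with $\mu_1^{m_j}\mu_2^{-n_j}\to1$, and put $Q_j=M_1^{m_j}M_2^{-n_j}$. For each $k$ and all large $j$,
\[
\Theta_1(Q_jk)=\mu_1^{m_j}\sigma^{-1}\big(\mu_2^{-n_j}\Theta_2(k)\big)\to\Theta_2(k).
\]
By (a), the sequence $Q_j$ is bounded. A limit point $Q$ satisfies $\Theta_1\circ Q=\Theta_2$, and so is invertible. Thus $\Theta_1(Qk)=\sigma(\Theta_1(k))$ for small $k$.

Replacing $Q$ and $\sigma$ by their inverses if necessary, assume that $Q$ has an eigenvalue $\lambda$ with $|\lambda|\le1$. Take a small $k\ne0$ in a corresponding real invariant line or plane. Then $z_n=\Theta_1(Q^nk)\ne0$ is an orbit of $\sigma$. If $|\lambda|<1$, then $z_n\to0$ geometrically by (a), which contradicts $\sigma'(0)=1$. So $|\lambda|=1$. The two-sided orbit $(z_n)_{n\in\mathbb Z}$ then lies in an arbitrarily small disc and stays away from $0$. By the Leau--Fatou theorem, $\sigma$ is the identity.
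\end{proof}

\begin{lemma}\label{notstable}
Let $\psi\in\cB$ with $\psi\ne\iota$, let $t>0$, and let $A$ be any L\'evy process. Then $A(E(t))$ is not operator stable.
\end{lemma}

\begin{proof}
Suppose it is, and let $\Psi$ be the symbol of the first coordinate of $A$. By Lemma \ref{rigid}(a), $G_t(\Psi(k))$ decays faster than any power of $|k|$, for $k\in\rr$. If $\Psi$ were bounded, that coordinate would be compound Poisson, and its value at $E(t)$ would have an atom. So $\Psi$ is unbounded.

Let $\Gamma$ be the closure of $\Psi(\rr)$. It is an unbounded connected subset of $\{\re z\ge0\}$, it contains $0$, and it is symmetric under conjugation. Take $m$ from Lemma \ref{clock}(b). Since $|\Psi(k)|\le C(1+k^2)$, the function $h(z)=z^{m+1}G_t(z)$ is bounded on $\Gamma$.

Let $x>0$ with $x\notin\Gamma$, and let $\Omega$ be the component of $\{\re z>0\}\setminus\Gamma$ containing $x$. We claim that $\partial\Omega\subset\Gamma$. Otherwise a path in $\Omega$ joins $x$ to a point $iy\notin\Gamma$. This path, its conjugate, and a semicircle in the left half-plane form a loop that winds around $0$ and avoids $\Gamma$. That is impossible for an unbounded connected set containing $0$.

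The maximum principle for $h(z)e^{-\varepsilon\sqrt z}$ on $\Omega$, with $\varepsilon\to0$, now gives $|h(x)|\le\sup_\Gamma|h|$. So $h$ is bounded on $(0,\infty)$. But $G_t(x)\ge e^{-1}\P(E(t)\le1/x)\ge\kappa e^{-1}x^{-m}$ for large $x$, a contradiction.
\end{proof}

\begin{lemma}\label{gauss}
Suppose that $A(1)$ is operator stable, $\xi>0$, and $\ell\ne0$. If $\ell\cdot A(\xi)$ has finite variance, then it is unbounded below.
\end{lemma}

\begin{proof}
Let $\Pi$ be the L\'evy measure, and put $q(k)=\int(k\cdot y)^2\,\Pi(dy)$. The hypothesis gives $q(\ell)<\infty$. There is an invertible $M$ such that $M^{\top}$ maps $\Pi$ to $2\Pi$. So $k_n=2^{n/2}M^{-n}\ell$ satisfies $q(k_n)=q(\ell)$. The functions $k_n\cdot y$ form a bounded subset of a finite dimensional subspace of $L^2(\Pi)$, so their squares are dominated by one integrable function. For $\delta>0$,
\[
\int_{|\ell\cdot y|>\delta}(\ell\cdot y)^2\,\Pi(dy)=\int_{|k_n\cdot y|>2^{n/2}\delta}(k_n\cdot y)^2\,\Pi(dy)\to0.
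\]
Hence $\ell\cdot A$ has no jumps. By fullness, it is a nondegenerate Brownian motion with drift.
\end{proof}

Let $A$ be proper, and let $\xi>0$ have finite variance and an unbounded support containing $0$. Call $(A,\xi)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(I)] $A(1)$ is operator stable, and $\re\E e^{ik\cdot A(\xi)}>0$ for all large $|k|$;
\item[(II)] $A(1)$ is not full.
\end{enumerate}
In case (II), properness gives a vector $\ell$ with $\ell\cdot A(x)=x$ for all $x$.

\begin{lemma}\label{center}
If $(A,\xi)$ and $(\tilde A,\tilde\xi)$ are admissible and $A(\xi)+a\eqd\tilde A(\tilde\xi)+\tilde a$, then $a=\tilde a$.
\end{lemma}

\begin{proof}
By Lemma \ref{gauss}, both pairs fall under the same case. In case (I), if $a\ne\tilde a$, any large $k$ with $e^{ik\cdot(a-\tilde a)}=-1$ gives a contradiction.

In case (II), let $\ell,\tilde\ell$ be the two vectors, and let $V$ have the common law. The variable $\tilde\ell\cdot A(\xi)$ is bounded below and $\xi$ is unbounded, so $\tilde\ell\cdot A$ is a subordinator. Denote its Laplace exponent by $\Phi$. Comparing the left endpoints of the support of $\tilde\ell\cdot V$ gives $\tilde\ell\cdot a=\tilde\ell\cdot\tilde a$. Likewise $\ell\cdot\tilde A$ is a subordinator, with exponent $\tilde\Phi$, and $\ell\cdot a=\ell\cdot\tilde a$.

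Let $G,\tilde G$ be the Laplace transforms of $\xi,\tilde\xi$. Computing the joint transform of $\ell\cdot(V-a)$ and $\tilde\ell\cdot(V-a)$ in two ways gives
\[
G(u+\Phi(v))=\tilde G(v+\tilde\Phi(u)),\qquad u,v>0.
\]
The two partial derivatives yield $\Phi'(v)\tilde\Phi'(u)=1$. So $\Phi(v)=\theta v$ for some $\theta>0$, and $\tilde\ell=\theta\ell$ because $A$ is proper. The events $\{\ell\cdot(V-a)\le\varepsilon\}$ and $\{\tilde\ell\cdot(V-\tilde a)\le\theta\varepsilon\}$ therefore coincide. As $\varepsilon\to0$, the conditional law of $V$ tends to $\delta_a$ given the first, and to $\delta_{\tilde a}$ given the second.
\end{proof}

\begin{theorem}\label{ident}
Let $A,\tilde A$ be strictly operator stable, and let $\beta,\tilde\beta\in[0,1)$. If $A(\xi_\beta)$ and $\tilde A(\xi_{\tilde\beta})$ have the same type, then $\beta=\tilde\beta$ and $\tilde A\eqd QA$ for an invertible matrix $Q$.
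\end{theorem}

\begin{proof}
If $A(1)$ is full, then $\Psi$ and $\re\Psi$ are homogeneous with the same $M$ and $\mu$. So $\Psi(k)\to\infty$ within a sector as $|k|\to\infty$, and Lemma \ref{clock}(c) gives case (I). Thus both pairs are admissible. After a linear change of $\tilde A$, Lemma \ref{center} gives $A(\xi_\beta)\eqd\tilde A(\xi_{\tilde\beta})$.

Let $g,\tilde g$ be the Laplace transforms of the two clocks, normalized to have mean one. Then $g(\Psi\,\E\xi_\beta)=\tilde g(\tilde\Psi\,\E\xi_{\tilde\beta})$. Lemma \ref{rigid}(b), with $\sigma=\tilde g^{-1}\circ g$, gives $g=\tilde g$. Since $g''(0)=2\Gamma(1+\beta)^2/\Gamma(1+2\beta)$ is strictly decreasing in $\beta$, we get $\beta=\tilde\beta$. The same lemma supplies $Q$.
\end{proof}

\section{CTRW limit laws and governing equations}

We can now solve \eqref{hyp} for uncoupled walks.

\begin{theorem}\label{main}
Suppose that an uncoupled CTRW satisfies \eqref{hyp} with $Z$ full. Then $1-\E e^{-sJ}$ varies regularly at $0$ with some index $\beta\in[0,1]$.
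\begin{enumerate}
\item[(i)] If $\beta=1$, then $Z$ is operator stable.
\item[(ii)] If $\beta<1$, then \eqref{DOA} holds for a strictly operator stable process $A$, and $Z\eqd A(\xi_\beta)+a$ for some $a\in\rd$.
\end{enumerate}
\end{theorem}

\begin{proof}
We determine the limit set $\cL$ of the curve \eqref{curve}.

\smallskip
\emph{Step 1. Limit points other than the drift.}
Suppose that $\psi_{c_j}\to\psi\ne\iota$, and fix a regular point $t_*$. Apply Lemma \ref{sums} with $S_j=B(c_jt_*)S$, $N_j=N(c_jt_*)$ and $n_j=[n(c_j)]$. By Lemma \ref{clock}(b) and (d), the limit $\xi=E(t_*)$ is nondegenerate. Along a subsequence, therefore,
\begin{equation}\label{sub}
B(c_jt_*)S(n_j)\Rightarrow A(1),\qquad Z\eqd A(E(t_*))+a.
\end{equation}
In particular, $A$ is proper. For every regular $t$, formula \eqref{transfer} gives $B(c_jt_*)X(c_jt)\Rightarrow A(E(t))$, and this limit is full. Compare with \eqref{hyp} along the times $c_jt$. Convergence of types gives invertible matrices $H_t$ and vectors $a_t$ with
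\begin{equation}\label{type}
A(E(t))\eqd H_t(Z-a_t)\qquad\text{for all regular $t$.}
\end{equation}

\smallskip
\emph{Step 2. The drift.}
Suppose that $\psi_{c_j}\to\iota$, and put $n_j=[n(c_j)]$. Then $N(qc_j)/n_j\to q$ in probability for every integer $q\ge1$. Apply Lemma \ref{sums} with $S_j=B(c_j)S$. Along a subsequence, $m_jN(c_j)/n_j-b(c_j)\Rightarrow W$ for some $W$, and \eqref{transfer} gives $\hat Z=e^{-\Psi}\hat W$.

By Lemma \ref{add}, applied to each one dimensional projection, there are vectors $b_j'$ such that $m_jN(qc_j)/n_j-b_j'$ converges in law to a sum of $q$ independent copies of $W$. This also holds if $J$ is constant, since then $N$ and $W$ are nonrandom. By \eqref{transfer}, the characteristic function of $B(c_j)X(qc_j)-b_j'$ tends to $e^{-q\Psi}\hat W^q=\hat Z^q$. Convergence of types shows that $Z$ is operator stable.

Lemma \ref{notstable} and \eqref{sub} now exclude every other limit point. So $\cL=\{\iota\}$, which is case (i).

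From now on assume that $\iota\notin\cL$. Then every $\psi\in\cL$ satisfies
\begin{equation}\label{nodrift}
\gamma=0\qquad\text{and}\qquad\nu(t,\infty]>0\quad\text{for all $t>0$.}
\end{equation}
Indeed, if the first condition fails then $\psi^{(r)}\to\iota$ as $r\to0$, and if the second fails then $\psi^{(r)}\to\iota$ as $r\to\infty$. In Steps 3 and 4, fix $\psi\in\cL$, and let $A$, with symbol $\Psi$, be any process obtained from Step 1.

\smallskip
\emph{Step 3. If $\psi$ is unbounded, then $\psi(s)=s^\beta$ with $0<\beta<1$, and $A$ is strictly operator stable.}
Since $U$ is continuous and $U(0+)=0$, there are regular points $t_n$ with $nU(t_n)\to1$. By Lemma \ref{clock}(a),
\[
|G_t(z)-1+zU(t)|\le|z|^2U(t)^2,\qquad\re z\ge0.
\]
So $G_{t_n}(\Psi(k))^n\to e^{-\Psi(k)}$. In view of \eqref{type}, IID copies $Z_i$ of $Z$ satisfy
\begin{equation}\label{zoom}
H_{t_n}\sum_{i=1}^n(Z_i-a_{t_n})\Rightarrow A(1).
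\end{equation}

We claim that $(A,E(t))$ is admissible for every regular $t$. The conditions on $E(t)$ follow from \eqref{nodrift} and Lemma \ref{clock}. We may assume that $A(1)$ is full. It is then operator stable by \eqref{zoom}, and $\re\Psi(k)\to\infty$ as $|k|\to\infty$. By Lemma \ref{clock}(c) and \eqref{nodrift}, it suffices to show that $|\Psi(k)|\le C\re\Psi(k)$ for large $|k|$.

Suppose instead that $|k_j|\to\infty$ and $x_j\re\Psi(k_j)\to0$, where $x_j=1/|\Psi(k_j)|$. The real L\'evy processes $x\mapsto k_j\cdot A(x_jx)$ have symbols $\Psi_j(\lambda)=x_j\Psi(\lambda k_j)$. By Lemma \ref{rigid}(a), $\re\Psi_j\to0$ uniformly on $[-1,1]$. So their Gaussian coefficients tend to zero, as do the integrals of $1\wedge y^2$ against their L\'evy measures. Since $|\Psi_j(1)|=1$, we get $\Psi_j(\lambda)\to-i\lambda$ after changing the signs of some $k_j$.

Choose $r_j$ with $\psi(1/r_j)=1/x_j$, and pass to a subsequence on which $\psi^{(r_j)}\to\psi^*\in\cL$. Take $t$ regular for $\psi^*$ and such that every $r_jt$ is regular for $\psi$. Lemma \ref{clock}(d) gives $E(r_jt)/x_j\Rightarrow E^*(t)$, and hence
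\[
k_j\cdot A(E(r_jt))\Rightarrow E^*(t).
\]
By \eqref{type}, the left side is distributed as $\ell_j\cdot Z$ plus a constant. The vectors $\ell_j$ are bounded, because $Z$ is full. So some $\ell\cdot Z$ is a shift of $E^*(t)$. This variable is nondegenerate, is bounded below, and has finite variance. That contradicts Lemma \ref{gauss} and \eqref{sub}, and proves the claim.

The pairs $(H_t^{-1}A,E(t))$ are admissible as well, so Lemma \ref{center} and \eqref{type} give $a_t=a$ for all regular $t$. Now \eqref{zoom} is an uncentered limit theorem for the random walk with steps $Z_i-a$. Hence $A$ is strictly operator stable.

Let $g_t$ be the Laplace transform of $E(t)/U(t)$, which is analytic near $0$. The characteristic function of $Z-a$ is $g_t\circ\Theta_t$, where $\Theta_t$ is the homogeneous symbol of $H_t^{-1}A(U(t)\,\cdot\,)$. By Lemma \ref{rigid}(b), $g_t$ is the same for all regular $t$. Thus $\E E(t)^m=\kappa_mU(t)^m$, with constants $\kappa_m\ge1$.

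We finish with the moment argument of Darling and Kac \cite{DK}. By Lemma \ref{clock}(a),
\[
\int_0^\infty e^{-t}\big(\psi(s)U(t/s)\big)^m\,dt=m!/\kappa_m\le m!
\]
for all $s>0$. These moments determine a law, so the law of $\psi(s)U(\xi_0/s)$ does not depend on $s$. Since $U$ is continuous and nondecreasing, $\psi(s)U(t/s)=U(t)$ for all $s,t>0$. So $\psi$ is multiplicative, and $\psi(s)=s^\beta$. Here $0<\beta<1$, because $\psi$ is unbounded and differs from $\iota$.

\smallskip
\emph{Step 4. If $\psi$ is bounded, then $\psi\equiv1$.}
Now $D$ jumps at the finite rate $\rho=\psi(\infty)$. Let $F$ be the distribution function of its jumps, which lie in $(0,\infty]$. By \eqref{nodrift}, $F(t)<1$ for all finite $t$. The number of jumps needed to exceed $t$ has generating function
\[
P_t(w)=\sum_{m\ge1}\big(F^{*(m-1)}(t)-F^{*m}(t)\big)w^m.
\]
This is analytic beyond the unit circle, since $F^{*m}\le F^m$. The characteristic function of $A(E(t))$ is $P_t\circ\phi$, where $\phi=\rho/(\rho+\Psi)$ has positive real part. These laws are full and right-continuous in $t\ge0$, and $P_0(w)=w$. By \eqref{type} and convergence of types, they all have the same type. So for every $t\ge0$,
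\begin{equation}\label{Peq}
P_t(\phi(k))=e^{ik\cdot v_t}\phi(M_tk)
\end{equation}
for some vector $v_t$ and invertible matrix $M_t$.

Suppose that $t_0=\inf\{t:F(t)>0\}$ is finite. For $t>t_0$ we have $\mu_t=P_t'(1)>1$. Koenigs' theorem gives an analytic germ $h_t$ at $1$ with
\[
h_t(1)=0,\qquad h_t'(1)=1,\qquad h_t\circ P_t=\mu_th_t.
\]
Whenever $v_t=0$, equation \eqref{Peq} shows that $h_t\circ\phi$ is homogeneous, with matrix $M_t$.

We show that $v_t=0$ for all $t$. Choose $t_1>t_0$ so close to $t_0$ that $F^{*2}(t_1)<1-F(t_1)$. Then $P_{t_1}(\phi)/\phi$ has positive real part. By \eqref{Peq}, $e^{ik\cdot v_{t_1}}$ is a product of three continuous functions with positive real part. Its continuous argument is bounded, so $v_{t_1}=0$.

Lemma \ref{rigid}(a) now gives $M_{t_1}^{-n}\to0$. Also $|\phi(M_{t_1}^nk)|\le P_{t_1}^{\circ n}(|\phi(k)|)$, which tends to zero uniformly on compact subsets of a punctured neighborhood of $0$. Hence $\phi(k)\to0$ as $|k|\to\infty$. For any $t$, it follows that $P_t(\phi)/\phi\to1-F(t)>0$ at infinity. So $k\cdot v_t$ is bounded along every ray, and $v_t=0$.

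By Lemma \ref{rigid}(b), all the germs $h_t$ with $t>t_0$ coincide. The maps $P_t$ therefore commute near $1$, and so on the unit disc. Comparing coefficients of $w^2$ in $P_t\circ P_u=P_u\circ P_t$ shows that
\begin{equation}\label{kappa}
\kappa=\frac{F(t)-F^{*2}(t)}{F(t)(1-F(t))}
\end{equation}
does not depend on $t>t_0$.

If $t_0=0$, letting $t\to0$ gives $\kappa=1$, that is, $F^{*2}=F^2$. This fails at $t=3x/2$ for any $x\in(0,\infty)$ in the support of $F$.

If $t_0>0$, then \eqref{kappa} shows that $F$ equals a constant $f\in(0,1)$ on $[t_0,2t_0)$, and that $\kappa=1/(1-f)$. Thus $(1-f)w+fw^2$ commutes with $P_{2t_0}(w)=p_1w+p_2w^2+f^2w^3$. The coefficients of $w^5$ give $p_2=\frac32f(1-f)$, and $P_{2t_0}(1)=1$ gives $p_1=(1-f)(1-f/2)$. At $t=2t_0$, equation \eqref{kappa} reads $(1-f)p_2=p_1(1-p_1)$. This reduces to $3(1-f)=(1-f/2)(3-f)$, or $f(f+1)=0$, which is false.

Hence $t_0=\infty$. All jumps of $D$ are infinite, and $\psi\equiv1$.

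\smallskip
\emph{Step 5. Conclusion.}
By Step 3, \eqref{type} and Theorem \ref{ident}, the set $\cL$ has at most one unbounded element. By Step 4, it has at most one bounded element. Since $\cL$ is connected, $\cL=\{s^\beta\}$ for some $0\le\beta<1$.

Choose $c_n$ with $n(c_n)=n$, and take $t_*=1$ in Step 1. Every subsequence of $B(c_n)S(n)$ has a further subsequence converging to some $A(1)$, with $A$ proper and $Z\eqd A(\xi_\beta)+a$.

If $\beta=0$, then $e^{-ik\cdot a}\hat Z(k)=1/(1+\Psi(k))$ has positive real part for all $k$. As in Lemma \ref{center}, this determines $a$, and hence $\Psi$. So $B(c_n)S(n)\Rightarrow A(1)$, and $A$ is strictly operator stable.

If $\beta>0$, then by Step 3 and Theorem \ref{ident} all the subsequential limits are invertible linear images of one strictly operator stable law $A(1)$. So the Prokhorov distance from $QB(c_n)S(n)$ to $A(1)$, minimized over invertible $Q$, tends to zero. Choosing nearly optimal $Q_n$ gives \eqref{DOA} with $C_n=Q_nB(c_n)$.
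\end{proof}

Every operator stable law occurs in (i): take $J\equiv1$ and $Y\eqd Z$. The next result shows that every law in (ii) occurs, and identifies its domain of attraction. We need the following theorem of Straka and Henry \cite{SH}, which applies to coupled walks as well. Suppose that
\begin{equation}\label{joint}
\big\{\big(B(c)S([n(c)x]),\,T([n(c)x])/c\big)\big\}_{x\ge0}\Rightarrow\{(A(x),D(x))\}_{x\ge0}
\end{equation}
in the $J_1$ topology, along some sequence $c\to\infty$, and that $D$ is a strictly increasing subordinator. Then $\{B(c)X(ct)\}_{t\ge0}$ converges in that topology to the right-continuous version of $\{A(E(t)-)\}_{t\ge0}$. This is $\{A(E(t))\}_{t\ge0}$ when $A$ and $D$ are independent. By Skorokhod's theorem for IID arrays, \eqref{joint} follows from convergence at $x=1$.

\begin{theorem}\label{doa}
Let $A$ be strictly operator stable and $0\le\beta<1$. An uncoupled CTRW satisfies \eqref{hyp} with $Z=A(\xi_\beta)$, for some $B$ and $b$, if and only if \eqref{DOA} holds for some $C_n$. In that case, if $\beta>0$, then
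\[
\{C_{[n(c)]}X(ct)\}_{t\ge0}\Rightarrow\{A(E(t))\}_{t\ge0}
\]
in the $J_1$ topology, where $E$ is the inverse $\beta$-stable subordinator. The laws of the limit solve \eqref{FDE}.
\end{theorem}

\begin{proof}
Assume \eqref{hyp}. Lemma \ref{notstable} excludes case (i) of Theorem \ref{main}. Theorem \ref{ident} identifies the index and the process in case (ii), up to a linear map that can be absorbed into $C_n$. Conversely, \eqref{DOA} gives $N(c)/n(c)\Rightarrow\xi_\beta$ by Lemma \ref{clock}(d), and conditioning on $N(c)$ gives $C_{[n(c)]}X(c)\Rightarrow A(\xi_\beta)$. If $\beta>0$, then \eqref{joint} holds with $B(c)=C_{[n(c)]}$ and independent components. The last two assertions follow from \cite{SH} and \cite{BM}.
\end{proof}

\begin{remark}
No choice of jumps can repair irregular waiting times. For example, if $\P(J=4^m)=2^{-m}$ for $m\ge1$, then \eqref{hyp} fails for every independent jump law, in every dimension.
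\end{remark}

\begin{remark}
The laws $A(\xi_0)$ belong to the operator geometric stable family of Kozubowski et al.\ \cite{KMPS}. Commuting generating functions and their linearization, used in Step 4, are standard tools in the theory of random stability; see Bunge \cite{Bunge}. In case (i), the fluctuations of both $S$ and $T$ can contribute to $Z$. There Theorem \ref{main} identifies the possible limits, but it does not give explicit tail conditions for convergence.
\end{remark}

\section{Coupled CTRW scaling limits}\label{sec5}

In this section $Y$ may depend on $J$ in any way. The limit theorems in \cite{BMS,SH} assume \eqref{joint}. We show that this assumption is forced by an uncentered scaling limit of the one dimensional distributions, apart from the case of slowly varying tails. The starting point is the Montroll--Weiss formula
\begin{equation}\label{MWeq}
\int_0^\infty se^{-st}\,\E e^{ik\cdot X(t)}\,dt=\frac{\omega(s)}{1-\E e^{ik\cdot Y-sJ}},
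\end{equation}
which follows by summing over the values of $N(t)$.

\begin{theorem}\label{coupled}
Let $X$ be any CTRW. Suppose that there are invertible matrices $B(c)$ such that, for each $t>0$, $B(c)X(ct)\Rightarrow Z_t$ as $c\to\infty$, with $Z_t$ full. Then $\omega$ varies regularly at $0$ with some index $\beta\in[0,1]$. If $\beta>0$, then \eqref{joint} holds for a L\'evy process $(A,D)$ with $\E e^{-sD(1)}=e^{-s^\beta}$. Consequently $\{B(c)X(ct)\}_{t\ge0}$ converges in the $J_1$ topology.
\end{theorem}

\begin{proof}
For fixed $s>0$, the function
\[
\Lambda_c(k,s)=\frac{n(c)}{\psi_c(s)}\,\E\big[e^{-sJ/c}(1-e^{ik\cdot B(c)Y})\big]
\]
is a L\'evy symbol in $k$. By \eqref{MWeq} and dominated convergence,
\[
\frac1{1+\Lambda_c(k,s)}\to R(k,s)=\int_0^\infty se^{-st}\hat Z_t(k)\,dt.
\]
Since $R(k,s)\ne0$ for small $k$, the values $\Lambda_c(k,s)$ stay bounded for those $k$. They stay bounded for all $k$, because the square root of the modulus of a symbol is subadditive. So $R$ has no zeros, and $\Lambda_c\to\Lambda=1/R-1$. The limit is continuous in $k$, and so is again a symbol.

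By convergence of types, $B(c)B(c/s)^{-1}$ has an invertible limit point $Q_s$, and $Z_{t/s}\eqd Q_sZ_t$ for all $t$. Therefore
\begin{equation}\label{Lscale}
\Lambda(k,s)=\Lambda(Q_s^{\top}k,1).
\end{equation}

Let $\psi\in\cL$ and $s<s'$. Apply the Cauchy--Schwarz inequality to
\[
n(c)\,\E\big[e^{-sJ/c}(1-e^{-(s'-s)J/c})(1-e^{ik\cdot B(c)Y})\big]
\]
and pass to the limit. This gives
\begin{equation}\label{CS}
|\psi(s)\Lambda(k,s)-\psi(s')\Lambda(k,s')|^2\le2\psi(s'-s)\,\psi(s)\re\Lambda(k,s).
\end{equation}
The real part of the same expectation is nonnegative, so $\psi(s)\re\Lambda(k,s)$ is nonincreasing in $s$.

Suppose that $\Lambda(\cdot,1)$ is unbounded. By \eqref{Lscale}, there are $k_j$ with $|\Lambda(k_j,s)|\to\infty$. Then \eqref{CS} gives
\[
\psi(s)/\psi(s')=\lim_j\Lambda(k_j,s')/\Lambda(k_j,s).
\]
The right side does not depend on $\psi$, so $\cL$ is a single point.

Suppose that $\Lambda(\cdot,1)$ is bounded. It is not identically zero, so $\sup_k\re\Lambda(k,s)$ is positive and finite. By \eqref{Lscale}, this supremum does not depend on $s$. Hence $\psi$ is nonincreasing, and $\cL=\{1\}$.

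In either case $\psi_c(s)\to s^\beta$ for some $\beta\in[0,1]$, and
\[
n(c)\big(1-\E e^{ik\cdot B(c)Y-sJ/c}\big)=\psi_c(s)(1+\Lambda_c(k,s))\to s^\beta(1+\Lambda(k,s)).
\]
Let $\pi_c(dy,dw)$ be the law of the left side of \eqref{joint} at $x=1$. Its Fourier--Laplace transform converges for all $s>0$, to a limit that is continuous in $k$. By L\'evy's continuity theorem, the first marginals of $e^{-w}\pi_c(dy,dw)$ are tight. If $\beta>0$, the second marginals of $\pi_c$ converge to a probability law. So $\pi_c$ is tight, and the transforms identify its limit. This proves \eqref{joint}.
\end{proof}

\begin{remark}
The bounded case needs its own argument because of the identity in \cite{MNV}. The fractional Poisson process arises both from the uncoupled symbol $s^\beta+\lambda(1-e^{ik})$ and from the coupled symbol $1-\lambda e^{ik}/(\lambda+s^\beta)$. These have the same bounded function $\Lambda$ but different clocks. Inequality \eqref{CS} rules out such an ambiguity when $\Lambda$ is unbounded.
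\end{remark}

Finally, we show that Theorem \ref{main} needs independence, and that Theorem \ref{coupled} needs a common normalization. The idea is to realize one limit law with a whole interval of indices $\beta$, and then to let the index wander slowly.

\begin{theorem}\label{counter}
There is a coupled CTRW on $\rr$ such that $X(t)/a(t)$ converges in law to a nondegenerate limit, for some $a(t)>0$, although $\omega$ does not vary regularly.
\end{theorem}

\begin{proof}
Put
\[
g(x)=\Big(1+x+\frac{x^2}{2(1+x)}\Big)^{-1},\qquad g_\beta(x)=\int_0^\infty e^{-t}g(xt^\beta)\,dt.
\]
The rational function $g$ has no zeros or poles in $\re x\ge0$. As $\beta\to0$, $g_\beta\to g$ with two derivatives, uniformly on bounded parts of this half-plane. Throughout the half-plane, $g(x)=\sum_{m=1}^3\gamma_mx^{-m}+O(|x|^{-4})$ with $\gamma_1\ne0$. So $g_\beta$ has such an expansion with coefficients $\gamma_m\Gamma(1-m\beta)$, uniformly in $\beta\le1/8$. Hence $g_\beta$ has no zeros there for small $\beta$, and we can define
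\[
f_\beta(x)=1/g_\beta(x)-1-\Gamma(1+\beta)x,\qquad u_\beta(x)=xf_\beta''(x).
\]
Then $f_\beta(0)=f_\beta'(0)=0$ and $u_0(x)=x/(1+x)^3$. Invert the expansion of $g_\beta$ and apply Cauchy's estimates. For large $x$ with $|\arg x|\le\pi/4$, this gives $f_\beta''(x)=\theta_\beta x^{-3}+O(|x|^{-4})$ uniformly in small $\beta$, where $\theta_\beta\to1$. It follows that $u_\beta/u_0\to1$ uniformly in that sector.

Let $\mathcal H$ be the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. For $|\arg x|\le\pi/8$ put
\[
v_\beta(x)=\frac{\Gamma(1-\beta)}{2\pi i}\int_{\mathcal H}e^su_\beta(xs^{-\beta})\,\frac{ds}s.
\]
The ratio $u_\beta(xs^{-\beta})/u_0(x)$ is $O(|s|^{2\beta})$. For each $s$ it tends to $1$ as $\beta\to0$, uniformly in $x$. So $v_\beta/u_0\to1$ uniformly. For small $\beta$, the function $v_\beta$ is therefore real and positive on $(0,\infty)$, with integral close to $1/2$. Cauchy's estimates give $x|v_\beta'(x)|\le Cv_\beta(x)$ there, with $C$ independent of $\beta$.

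Fix $\alpha=1/(1+C)$, and put $\chi_\beta(x)=1-\int_0^xv_\beta(y)\,dy$. Then $\chi_\beta(k^\alpha)$ is positive, decreasing and convex for $k>0$. By P\'olya's criterion, $\chi_\beta(|k|^\alpha)$ is a characteristic function. Also $1-\chi_\beta(x)=O(x^2)$, uniformly in $\beta$.

The Laplace inversion formula shows that
\[
\int_0^\infty e^{-sw}v_\beta(xw^\beta)\,dw=\Gamma(1-\beta)\,u_\beta(xs^{-\beta})/s.
\]
Integrate over $s\ge1$; the right side becomes $\Gamma(1-\beta)f_\beta'(x)/\beta$. Then integrate in $x$. With $\nu_\beta(dw)=\beta w^{-1-\beta}dw/\Gamma(1-\beta)$, the result is
\[
\int_0^\infty e^{-w}\big(1-\chi_\beta(xw^\beta)\big)\,\nu_\beta(dw)=f_\beta(x).
\]
By scaling,
\begin{equation}\label{symb}
\Gamma(1+\beta)|k|^\alpha+\int_0^\infty\big(1-e^{-sw}\chi_\beta(|k|^\alpha w^\beta)\big)\,\nu_\beta(dw)=\frac{s^\beta}{g_\beta(|k|^\alpha s^{-\beta})}.
\end{equation}

Now fix small $0<\beta_1<\beta_2$. For $w\ge1$ define
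\begin{gather*}
\beta(w)=\beta_1+(\beta_2-\beta_1)\sin^2\sqrt{\log w},\\
L(w)=\exp\int_1^w\beta(u)\,\frac{du}u,\qquad a(w)^\alpha=\frac{L(w)}{\Gamma(1-\beta(w))}.
\end{gather*}
Let $\P(J>w)=1/L(w)$ for $w\ge1$, and let $Y=Y'+Y''$. Given $J=w$, the variable $Y'$ has characteristic function $\chi_{\beta(w)}(|k|^\alpha a(w)^\alpha)$. The variable $Y''$ is symmetric and independent of $(Y',J)$, with
\[
1-\E e^{ikY''}\sim\Gamma\big(1+\beta(L^{-1}(|k|^{-\alpha}))\big)\,|k|^\alpha\qquad\text{as $k\to0$.}
\]
Such a law exists because the gamma factor varies slowly \cite[Theorem 8.1.10]{BGT}.

Let $c\to\infty$ along any sequence with $\beta(c)\to\beta$. Then $\beta(cw)\to\beta$ and $L(cw)/L(c)\to w^\beta$ for each $w>0$. So the density of $a(c)^\alpha\P(J/c\in dw)$ tends to that of $\nu_\beta$, and
\[
a(c)^\alpha\big(1-\E e^{ikY/a(c)-sJ/c}\big)
\]
tends to \eqref{symb}. Dominated convergence applies here, since the integrands are $O(w^{-\beta_2}+w^{\beta_1-1})$ for $w\le1$, and $O(w^{-1-\beta_1})$ for $w\ge1$. Taking $k=0$ gives $n(c)\sim a(c)^\alpha$ and $\psi_c(s)\to s^\beta$. Every $\beta\in[\beta_1,\beta_2]$ occurs, so $\omega$ does not vary regularly.

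As in the proof of Theorem \ref{coupled}, \eqref{joint} holds along the sequence, with $B(c)=1/a(c)$. Hence $\{X(ct)/a(c)\}$ converges in the $J_1$ topology to a process $X_\beta$. This process is self-similar by \eqref{symb}, and so has no fixed discontinuity at any $t>0$. By \eqref{MWeq},
\[
\int_0^\infty se^{-st}\,\E e^{ikX_\beta(t)}\,dt=g_\beta(|k|^\alpha s^{-\beta})=\int_0^\infty se^{-st}g(|k|^\alpha t^\beta)\,dt.
\]
Both integrands are continuous in $t$, so $\E e^{ikX_\beta(1)}=g(|k|^\alpha)$. This does not depend on $\beta$. Thus $X(c)/a(c)$ converges as $c\to\infty$, to the nondegenerate law with characteristic function $g(|k|^\alpha)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} Baeumer, B. and Meerschaert, M. M. (2001). Stochastic solutions for fractional Cauchy problems. {\it Fract. Calc. Appl. Anal.} {\bf 4}, 481--500.

\bibitem{BMS} Becker-Kern, P., Meerschaert, M. M. and Scheffler, H. P. (2004). Limit theorems for coupled continuous time random walks. {\it Ann. Probab.} {\bf 32}, 730--756.

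\bibitem{BCCR} Ben Arous, G., Cabezas, M., \v Cern\'y, J. and Royfman, R. (2015). Randomly trapped random walks. {\it Ann. Probab.} {\bf 43}, 2405--2457.

\bibitem{Bertoin} Bertoin, J. (1996). {\it L\'evy Processes}. Cambridge University Press.

\bibitem{Billingsley} Billingsley, P. (1966). Convergence of types in $k$-space. {\it Z. Wahrsch. Verw. Gebiete} {\bf 5}, 175--179.

\bibitem{Bingham} Bingham, N. H. (1971). Limit theorems for occupation times of Markov processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 17}, 1--22.

\bibitem{BGT} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). {\it Regular Variation}. Cambridge University Press.

\bibitem{Bunge} Bunge, J. (1996). Composition semigroups and random stability. {\it Ann. Probab.} {\bf 24}, 1476--1489.

\bibitem{CW} \v Cern\'y, J. and Wassmer, T. (2015). Randomly trapped random walks on $\mathbb Z^d$. {\it Stochastic Process. Appl.} {\bf 125}, 1032--1057.

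\bibitem{DK} Darling, D. A. and Kac, M. (1957). On occupation times for Markoff processes. {\it Trans. Amer. Math. Soc.} {\bf 84}, 444--458.

\bibitem{Feller49} Feller, W. (1949). Fluctuation theory of recurrent events. {\it Trans. Amer. Math. Soc.} {\bf 67}, 98--119.

\bibitem{Feller} Feller, W. (1971). {\it An Introduction to Probability Theory and Its Applications}. Vol. II, 2nd Ed., Wiley, New York.

\bibitem{GK} Gnedenko, B. V. and Korolev, V. Yu. (1996). {\it Random Summation: Limit Theorems and Applications}. CRC Press, Boca Raton.

\bibitem{Kesten} Kesten, H. (1962). Occupation times for Markov and semi-Markov chains. {\it Trans. Amer. Math. Soc.} {\bf 103}, 82--112.

\bibitem{KMPS} Kozubowski, T. J., Meerschaert, M. M., Panorska, A. K. and Scheffler, H. P. (2005). Operator geometric stable laws. {\it J. Multivariate Anal.} {\bf 92}, 298--323.

\bibitem{MNV} Meerschaert, M. M., Nane, E. and Vellaisamy, P. (2011). The fractional Poisson process and the inverse stable subordinator. {\it Electron. J. Probab.} {\bf 16}, 1600--1620.

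\bibitem{MS01} Meerschaert, M. M. and Scheffler, H. P. (2001). {\it Limit Distributions for Sums of Independent Random Vectors}. Wiley, New York.

\bibitem{MS04} Meerschaert, M. M. and Scheffler, H. P. (2004). Limit theorems for continuous time random walks with infinite mean waiting times. {\it J. Appl. Probab.} {\bf 41}, 623--638.

\bibitem{MS08} Meerschaert, M. M. and Scheffler, H. P. (2008). Triangular array limits for continuous time random walks. {\it Stochastic Process. Appl.} {\bf 118}, 1606--1633.

\bibitem{Milnor} Milnor, J. (2006). {\it Dynamics in One Complex Variable}. 3rd Ed., Princeton University Press.

\bibitem{MW} Montroll, E. W. and Weiss, G. H. (1965). Random walks on lattices. II. {\it J. Math. Phys.} {\bf 6}, 167--181.

\bibitem{Petrov} Petrov, V. V. (1995). {\it Limit Theorems of Probability Theory}. Oxford University Press.

\bibitem{Sato} Sato, K. (1999). {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

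\bibitem{Sharpe} Sharpe, M. (1969). Operator-stable probability distributions on vector groups. {\it Trans. Amer. Math. Soc.} {\bf 136}, 51--65.

\bibitem{SH} Straka, P. and Henry, B. I. (2011). Lagging and leading coupled continuous time random walks, renewal times and their joint limits. {\it Stochastic Process. Appl.} {\bf 121}, 324--336.

\end{thebibliography}
\end{document}
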